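# The non-uniform rainbow Caccetta–Häggkvist conjecture for large girth

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *family* $\mathcal F$ on a finite nonempty set $V$ is a collection of pairwise disjoint nonempty sets of edges on $V$, called *colours*. A cycle is *rainbow* if its edges have distinct colours, and $\operatorname{rg}(\mathcal F)$ is the least length of a rainbow cycle. Disjointness is the usual convention, since overlapping colours give a rainbow 2-cycle. A *singleton* is a colour with one edge. Put
$$w(F)=\frac1{|F|+1},\qquad \varphi(\mathcal F)=\sum_{F\in\mathcal F}w(F).$$

Aharoni, Berger, Chudnovsky, Guo and Zerbib [1] posed the following two problems.

**Conjecture A.** Every family of $n$ colours on $n$ vertices satisfies $\operatorname{rg}(\mathcal F)\le2\varphi(\mathcal F)$.

**Question B.** Does every digraph $D$ without sinks have a directed cycle of length at most $\lceil\psi(D)\log_2e\rceil$, where $\psi(D)=\sum_v1/d^+(v)$?

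**Previous results.** Conjecture A is proved in [1] in two cases: when the colours are stars with distinct centres (the digraph case), and when all colours have size at most 2. The second case extends the theorem of DeVos et al. [3]. The weaker bound $2\sum_F1/|F|$ is conjectured in [2], and is posed in [1] as an open problem even for families of stars.

If all colours have size at least $r$, Hompe and Spirkl [7] proved $\operatorname{rg}=O(n/r)$. Hompe and Huynh [6] obtained $n/r+O(r^5\log^2r)$, together with a version allowing smaller colours. Hao, Lei, Liu and Xu [5] recently obtained $n/r+5000$. These bounds are strong when the sizes are equal. For arbitrary sizes, I know of no previous bound on $\operatorname{rg}$ that is linear in $\varphi$.

For Question B, the best previous constant was $2$ in place of $\log_2e\approx1.443$ [1]. An example of Hompe, described in [1], shows that no constant below $\log_2e$ works.

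**New results.**

**Theorem 1.** There is an absolute constant $g_0$ such that every family of $n$ colours on $n$ vertices satisfies
$$\operatorname{rg}(\mathcal F)\le\max\{g_0,\ 2\varphi(\mathcal F)\}.$$

Thus Conjecture A and the conjecture of [2] hold exactly whenever $\varphi\ge g_0/2$, for colours of all shapes and sizes. They hold up to an absolute additive constant in every case. A cycle of singletons attains $\operatorname{rg}=2\varphi$. I do not compute $g_0$, and the exact conjecture remains open for rainbow girth at most $g_0$.

Question B is settled completely.

**Theorem 2.** Let $D$ be a digraph without sinks, loops or parallel arcs, whose shortest directed cycle has length $g$. Then
$$2^{g-1}\le\prod_v\Big(1+\frac1{d^+(v)}\Big).$$
In particular, $g\le\lceil\psi(D)\log_2e\rceil$.

**Method.** The key idea of [3] is that a vertex which is not the centre of a star colour can be avoided by a transversal. That transversal has more edges than vertices, and comparing it with a second transversal gives a short cycle. We use this idea in Section 7. To make it work for arbitrary sizes, we first follow the excess of edges over vertices along a random deletion process (Section 3), and deduce a stability theorem (Sections 4–6). Sampling vertices to create excess has been used before, for example in [4]. Our final averaging argument adapts the proof of the digraph case in [1].

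Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $x^+=\max(x,0)$.

## 2. Proof of Theorem 2

Put $t_v=1/d^+(v)$. From a vertex $v_0$, run the simple random walk $v_0,v_1,\dots$. Stop at the first $m$ for which $v_m$ has an arc to an earlier vertex of the walk. No vertex repeats up to this time, so the walk stops, and it is a path. Such a *stopped path* has probability $\prod_{i<m}t_{v_i}$.

Summed over all starting vertices, these probabilities total $|V(D)|$. Hence there is a vertex $u$ such that the stopped paths *ending* at $u$ have total probability at least 1.

A stopped path ending at $u$ is determined by the set $S=\{v_0,\dots,v_{m-1}\}$, because $D[S]$ is acyclic and so has at most one Hamilton path.

For $1\le j\le g-1$, let $A_j$ be the set of vertices at directed distance $j$ from $u$. The path contains an out-neighbour $v_i$ of $u$. It continues to $v_{m-1}$, which has an arc to $u$ and so is at distance at least $g-1$ from $u$. Distance grows by at most one along an arc, so $S$ meets every $A_j$.

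Write $P_j=\prod_{v\in A_j}(1+t_v)$ and $P=\prod_v(1+t_v)$. Sum $\prod_{v\in S}t_v$ over all sets $S$ meeting every $A_j$. Since $x-1\le x^2/4$, we get
$$1\le P\prod_{j=1}^{g-1}\frac{P_j-1}{P_j}\le P\prod_{j=1}^{g-1}\frac{P_j}4\le\frac{P^2}{4^{g-1}}.$$
Thus $g-1\le\log_2P<\psi(D)\log_2e$. ∎

## 3. A random transversal

For $U\subseteq V$, let $F[U]$ be the set of edges of $F$ inside $U$. Call $F$ *present* in $U$ if $F[U]\neq\emptyset$, and let $\mathcal F[U]$ be the family of nonempty sets $F[U]$. Define
$$\delta(U)=|U|-|\mathcal F[U]|.$$

Give the vertices independent uniform *times* $\tau_v\in[0,1]$, and put $U_s=\{v:\tau_v\le s\}$. Let $P_s(F)$ be the probability that an edge set $F$ is present in $U_s$, and let
$$f(s)=\mathbb E\,\delta(U_s)^+.$$

As $s$ increases, a colour $F$ first becomes present when some vertex $v_F$ arrives. The *options* of $F$ are the $F$-neighbours of $v_F$ with earlier times. Let $m_F$ be their number, and let $e_F$ join $v_F$ to the earliest option.

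**Lemma 3.** Fix $s_0\in(0,1]$. Let $\mathcal E$ be the event that $U_{s_0}\ne\emptyset$ and $\delta(U_{s_0})\le0$. There is a random edge set $C$, empty outside $\mathcal E$, which on $\mathcal E$ is a cycle of edges $e_F$ inside $U_{s_0}$, such that:

(a) $\displaystyle\mathbb E|C|+\tfrac12\,\mathbb E\,\#\{F:e_F\in C,\ m_F\ge2\}\le2\int_0^{s_0}f(s)\frac{ds}s$;

(b) for $0<t\le s_0$, the expected number of edges of $C$ not inside $U_t$ is at most $\displaystyle2f(t)+2\int_t^{s_0}f(s)\frac{ds}s$.

*Proof.* On $\mathcal E$, let $s$ decrease from $s_0$, so that vertices leave $U=U_s$ one at a time. We maintain a forest of edges $e_F$ on some of the departed vertices, and a set of *open* colours. An open colour $F$ is attached to the forest at $v_F$ and still has an option in $U$. The invariants are:

- every tree has at least two open colours attached;
- $\#\text{open colours}-\#\text{trees}=\delta(U)^+$.

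They imply that at most $2\delta(U)^+$ colours are open. Initially there are no trees and no open colours.

Suppose $v$ leaves. Add $v$ to the forest. *Close* each open colour $F$ whose last remaining option was $v$, by adding the edge $e_F=v_Fv$. If this creates a cycle, call it $C$ and stop.

Otherwise, open all colours with $v_F=v$, and let $c$ be their number. If $r$ colours were closed, the number of open colours has changed by $c-r$ and the number of trees by $1-r$. Their difference has therefore changed by $c-1=\delta(U-v)-\delta(U)$.

Discard any tree with fewer than two open colours, together with its open colour if it has one. The difference is now at least $\delta(U-v)^+$. While it is larger, discard one open colour; if its tree is left with just one, discard that tree and colour too. Each such step lowers the difference by exactly one, so the invariants are restored.

The process does find a cycle. If it reaches $|U|=1$, then $\delta(U)=1$, so some tree has two open colours. Both close at the last vertex.

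Make all choices using only the history so far. Given that history, the times in $U_s$ are independent and uniform on $[0,s]$, so each vertex leaves at rate $1/s$. Let $n_i(s)$ count the open colours with exactly $i$ remaining options, with $n_i=0$ when the process is not running. Closings occur at rate $n_1(s)/s$. Transitions from two remaining options to one occur at rate $2n_2(s)/s$.

Each edge $e_F$ of $C$ comes from a closing, and if $m_F\ge2$ then $F$ also made such a transition. Since $n_1+n_2\le2\delta(U_s)^+$, part (a) follows. An edge of $C$ not inside $U_t$ was either closed while $s>t$, or its colour is open at $s=t$. This gives (b). ∎

## 4. A single colour

Let $|F|=d$ and write $q=1-s$. Define
$$b_F(s)=sq^d,\qquad \sigma_F(s)=P_s(F)-s+b_F(s).$$
Then $b_F\le w(F)$ and $\int_0^1b_F\,\frac{ds}s=w(F)$. If $F$ is a star, then $\sigma_F=0$.

Let $j$ be the maximum degree of $F$. Let $\beta$ be the largest integer such that $F$ has two vertex-disjoint subgraphs with $\beta$ edges each.

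- If $j\ge2d/3$, let $S_F$ be a largest star in $F$, and put $\varepsilon_F=w(S_F)-w(F)$.
- Otherwise put $S_F=\emptyset$ and $\varepsilon_F=w(F)$.

Edges of $F\setminus S_F$ are called *stray*.

**Lemma 4.**

(a) $\sigma_F\ge0$.

(b) $d-j\le18\beta+1$.

(c) $\int_0^1\min(\sigma_F,b_F)\frac{ds}s=\Omega(\varepsilon_F)$, and $qP_s(F\setminus S_F)\le2\sigma_F(s)+O(\varepsilon_F)$.

*Proof.* (a) Let $v$ have degree $j$. Conditioning on whether $v\in U_s$ gives $P_s(F)\ge s(1-q^j)+qP_s(F-v)$. By induction, $P_s(F-v)\ge s(1-q^{d-j})$. Hence
$$\sigma_F\ge qP_s(F-v)-s(q^j-q^d)\ge s(q-q^j)(1-q^{d-j})\ge0.\tag{1}$$

(b) Every vertex partition $(A,B)$ satisfies $|F[A]|\,|F[B]|\le\beta d$. Averaging over partitions shows that there are at most $16\beta d$ ordered pairs of disjoint edges. So some edge $uv$ has $\deg u+\deg v-1\ge d-16\beta$.

Assume $\deg u\ge\deg v$. There are vertex-disjoint stars at $u$ and $v$ with $\lfloor(\deg v-1)/2\rfloor$ edges each. Thus $\deg v\le2\beta+2$, and (b) follows.

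(c) This is trivial for stars. Suppose $2d/3\le j<d$, so that $d\ge3$ and $j-1\ge d/3$. For $s\in[\frac1{2d},\frac1d]$, inequality (1) gives $\min(\sigma_F,b_F)=\Omega(s(d-j)/d)$. Since $\varepsilon_F=O((d-j)/d^2)$, the first claim follows. The second follows from (1) and
$$s(q^j-q^d)=\sum_{i=j}^{d-1}s^2q^i\le\sum_{i=j}^{d-1}\frac2{(i+1)(i+2)}=2\varepsilon_F.$$

Now suppose $j<2d/3$. Then $F$ is neither a star nor a triangle, so $\beta\ge1$, and (b) gives $d\le57\beta$. Applying (a) to two vertex-disjoint subgraphs gives
$$P_s(F)\ge1-(q+sq^\beta)^2\ge s+sq-2sq^\beta.\tag{2}$$
Thus $sq\le\sigma_F+2/(\beta+1)$. As $P_s(F)\le\sigma_F+s$, the second claim follows.

For the first claim, note that $q(1+sq^{\beta-1})^2\le1$ whenever $s\ge3/4$ or $q^{\beta-1}\le1/2$. For such $s$, (2) gives $P_s(F)\ge s$, that is, $\sigma_F\ge b_F$. This covers all $s\ge s_F$, where $s_F=3/4$ if $\beta\le2$ and $s_F=1/(\beta-1)$ otherwise. The integral is therefore at least $(1-s_F)^{d+1}/(d+1)=\Omega(w(F))$. ∎

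## 5. Families of stars

Let $\mathcal S$ be a family of stars, and let $\varphi_2(\mathcal S)$ be the sum of $w(S)$ over its non-singletons. Define a random graph $H$ as follows: for each $S\in\mathcal S$, include the pair of the two earliest vertices of $S$ if this pair is an edge of $S$. Each $S$ contributes an edge with probability $2w(S)$.

Let $N$ be the number of vertices of degree at least 2 in $H$. Put $\Gamma=4\varphi(\mathcal S)-2\,\mathbb EN$, which is nonnegative.

**Lemma 5.** For $0<\eta\le1/2$, we have $\varphi_2(\mathcal S)\le4\Gamma/\eta+O(\eta\,\varphi(\mathcal S))$.

*Proof.* For $a\in V(S)$, the star $S$ contributes an edge at $a$ exactly when $\tau_a<\theta(S,a)$, for the following threshold, which does not depend on $\tau_a$.

- If $S$ is a singleton, $\theta(S,a)=1$.
- Otherwise, if the earliest vertex of $V(S)-a$ is adjacent to $a$ in $S$, then $\theta(S,a)$ is the second smallest time in $V(S)-a$.
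- In the remaining case, $\theta(S,a)=0$.

Sort the thresholds at $a$ as $\theta_1\ge\theta_2\ge\cdots$, breaking ties by a fixed rule and padding with zeros. Given the other times, $a$ is counted by $N$ with probability $\theta_2$. Hence
$$\Gamma=\sum_a\mathbb E\Big[\theta_1-\theta_2+\sum_{i\ge3}\theta_i\Big].$$

Consider the sum of $\theta(S,a)$ over all non-singletons $S$, where $a$ is the centre of $S$. Its expectation is $2\varphi_2(\mathcal S)$. We divide its terms into four types.

*Type 1: $S$ is not among the top two stars at $a$, or $\theta_2<(1-\eta)\theta_1$.* These terms contribute at most $2\Gamma/\eta$ in expectation.

For every other term, the top two stars at $a$ are $S$ and some $S'$, and $\theta_2\ge(1-\eta)\theta_1>0$.

*Type 2: $S'$ is a singleton.* Then $\theta(S,a)\ge1-\eta$. This has probability at most $|S|\eta^{|S|-1}=O(\eta w(S))$. The total contribution is $O(\eta\varphi(\mathcal S))$.

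*Type 3: $|S'|=d\ge2$ and $\theta(S,a)\ne\theta(S',a)$.* Fix $S'$, $a$, and the earliest and second earliest vertices $u,x$ of $V(S')-a$. Since $ua\in S'$, there are $2d(d-1)$ choices of $(a,u,x)$ for each $S'$. Let $t$ be the least time among the other $d-2$ vertices of $S'$, with $t=1$ if $d=2$. We need $\tau_u<\tau_x<t$, and then $\theta(S',a)=\tau_x$.

Also $\theta(S,a)$ equals $M$, the largest threshold at $a$ among non-singletons other than $S'$ centred at $a$. Condition on all times except $\tau_x$. At most one of those stars contains $x$, because colours are disjoint. Its threshold is $\tau_x$ clamped to a fixed interval. So, as $\tau_x$ varies, $M$ equals either $\tau_x$ or one of two fixed values.

Type 3 therefore confines $\tau_x$ to a set of measure at most $4\eta t$, on which $M\le2t$. Averaging also over $\tau_u<t$, the contribution for $S'$ is
$$O(\eta d^2\,\mathbb Et^3)=O(\eta w(S')),$$
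since $\mathbb Et^3=6/((d-1)d(d+1))$. Again the total is $O(\eta\varphi(\mathcal S))$.

*Type 4: $|S'|\ge2$ and $\theta(S,a)=\theta(S',a)$.* Almost surely both thresholds equal $\tau_x$ for one vertex $x\in V(S')$ with $ax\in S$. By disjointness, $a$ is not the centre of $S'$. So its centre $u$ is the earliest vertex of $V(S')-a$, and $u\notin V(S)$. The earliest leaf $y$ of $S$ precedes $x$ and differs from $u$, so $y\notin V(S')$.

Fix $S',a,x,y$; these determine $u$ and $S$. The expected contribution is the probability that this configuration occurs and also $\tau_a<\tau_x$. Let $A_{x,y}$ be the event that $a,u,x,y$ are the four earliest vertices of $V(S)\cup V(S')$ and that $a,u$ both precede $x$. Of the eight orders allowed by $A_{x,y}$, only the six with $x$ last can contribute. So the contribution is at most $\frac34\Pr(A_{x,y})$.

For fixed $S'$ and $a$, the events $A_{x,y}$ are disjoint, and each implies $ua\in H$. Type 4 therefore contributes at most $\frac34\cdot2\varphi_2(\mathcal S)$.

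Altogether, $2\varphi_2\le\frac32\varphi_2+2\Gamma/\eta+O(\eta\varphi)$. ∎

## 6. Stability

**Proposition 6.** Consider a sequence of families $\mathcal F$ on sets $V$, and numbers $g\to\infty$, with
$$|\mathcal F|\ge|V|,\qquad\operatorname{rg}(\mathcal F)\ge g,\qquad\varphi(\mathcal F)\le(\tfrac12+o(1))g.$$
Then $\mathcal F$ has a rainbow cycle in which all but $o(g)$ edges are singletons.

*Proof.* Put $\lambda=\log g$.

### Step 1: modifying the family

Discard colours until $|\mathcal F|=|V|$. Replace each colour with $j\ge(1-1/\lambda)d$ by a largest star in it. This raises $\varphi$ by $o(g)$ and creates no singleton. By Lemma 4(b), every remaining non-star has $\beta\ge(d/\lambda-1)/18$.

Designate a centre for each star. At each vertex so designated, call one of its stars *primary*. Call all other colours *extra*, and let $k$ be their number. There are two cases.

- *Sparse case:* $k\le g\lambda^4$. Put $s_0=1$.
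- *Dense case:* $k>g\lambda^4$. Put $s_0=g\lambda^3/k<1/\lambda$.

In both cases $ks_0\le g\lambda^4$. We make three further changes.

**Doubling (dense case only).** Put $h=\lceil k/\lambda^2\rceil$ and $t=\lceil k/(200\lambda g)\rceil$. Call a colour *large* if it has at least $k/(10g)$ edges. At most $\varphi\cdot(k/(10g)+1)\le k/10$ colours are not large.

If there are at least $k/2$ non-stars, choose $2h$ large ones. Otherwise at least $k/2$ extra colours are stars, so there are at least $k/4$ disjoint pairs of stars with a common centre. Choose $h$ of these pairs with both stars large. For each, add a new copy of the centre, join it in each of the two colours to the leaves of that colour, and declare both colours extra.

Either way, we obtain $2h$ extra colours with $\beta\ge t$, which we call *doubled*. At most $h$ vertices were added, $\varphi$ has not increased, and there are at most $2k$ extra colours.

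**Truncating.** Cut each extra colour with more than $L=\lceil\lambda^5/s_0\rceil$ edges down to $L$ edges. In the dense case $2t\le L$, so we can keep $\beta\ge t$ for the doubled colours. This raises $\varphi$ by at most $2k/L=o(g)$.

**Splitting.** Put $\Delta=\lceil\lambda^{10}/s_0\rceil$. While some vertex meets more than $\Delta$ edges of extra colours, move $\Delta$ of them to a new copy of that vertex. This adds at most $4kL/\Delta=O(k/\lambda^5)$ vertices.

In the sparse case only, join each such copy to its original by a new singleton colour. Declare it primary, with the copy as centre. There are $o(g)$ of these new singletons, and they form a forest.

Identifying copies with their originals, and omitting the new singletons, turns any rainbow cycle into a nonempty rainbow closed trail of the original family. So the modified family has rainbow girth at least $g$, and it suffices to find the required cycle in it.

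From now on, $\mathcal F$ and $V$ refer to the modified family. It still satisfies $\varphi\le(\frac12+o(1))g$. The number $\nu=|V|-|\mathcal F|$ is $0$ in the sparse case and at most $(1+o(1))h$ in the dense case.

### Step 2: applying Lemma 3

Write $b=\sum_Fb_F$ and $\sigma=\sum_F\sigma_F$. Let $b_{\rm ex}$ be the sum of $b_F$ over extra colours. Let $Z$ be the set of vertices that are not centres of primary stars, so $|Z|=O(k)$.

Let $B_s$ count the primary stars whose centre is in $U_s$ but which are not present in $U_s$. Let $X_s$ count the extra colours present in $U_s$. Then
$$\delta(U_s)=B_s+Q_s,\qquad Q_s=|Z\cap U_s|-X_s,\qquad\mathbb EQ_s=\nu s+b_{\rm ex}(s)-\sigma(s).$$
Put $R_s=B_s+b_{\rm ex}(s)$, so that $\mathbb ER_s=b(s)\le\varphi$.

Let $d_v\le\Delta$ be the number of edges of extra colours at $v$. Adding $v$ to $U_s$ changes $X_s$ by at most the number of these edges whose other end lies in $U_s$. The Efron–Stein inequality gives, for $s\le s_0$,
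$$\operatorname{Var}X_s\le\sum_vs(sd_v+s^2d_v^2)\le4kLs^2(1+s\Delta)=O(ks\lambda^{15}).$$
Hence $\mathbb E|Q_s-\mathbb EQ_s|=O(\lambda^8\sqrt{ks})$. Both its value at $s_0$ and its integral against $ds/s$ over $(0,s_0]$ are $O(\lambda^{10}\sqrt g)=o(g)$.

In the dense case, put $s_*=g\lambda^{3/2}/k$, so that $s_*t\to\infty$. By (2), each doubled colour has $\sigma_F(s)\ge(1-o(1))s$, uniformly on $[s_*,s_0]$. On this interval, therefore,
$$\sigma(s)\ge(2-o(1))hs\ge\tfrac32\nu s.$$
Also $\int_0^{s_*}\nu s\,\frac{ds}s=\nu s_*=o(g)$. In the sparse case, put $s_*=0$. In both cases, for $s\le s_0$,
$$\delta(U_s)\le R_s-\tfrac13\sigma(s)+|Q_s-\mathbb EQ_s|+\nu s\,\mathbf 1_{s<s_*}.\tag{3}$$

The event $\mathcal E$ of Lemma 3 has probability $1-o(1)$. It is certain in the sparse case. In the dense case $\sigma(s_0)\ge g\lambda$, so (3) and Markov's inequality give $\delta(U_{s_0})<0$ with probability $1-o(1)$.

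Taking positive parts in (3), we obtain
$$f(s)\le b(s)-\tfrac13\mathbb E\min(R_s,\sigma(s))+\rho(s),\quad\text{where }\rho\ge0\text{ and }\int_0^{s_0}\rho\,\frac{ds}s=o(g).\tag{4}$$

Let $C$ be given by Lemma 3. Then $\mathbb E|C|\ge g-o(g)$, while $2\int_0^1b\,\frac{ds}s=2\varphi\le g+o(g)$. Comparing Lemma 3(a) with (4) gives
$$\mathbb E\,\#\{F:e_F\in C,\ m_F\ge2\}=o(g).\tag{5}$$
The same comparison shows that $\int_{s_0}^1b\,\frac{ds}s$ and $\int_0^{s_0}\mathbb E\min(R_s,\sigma)\frac{ds}s$ are $o(g)$. Since $\mathbb ER_s=b(s)$, it follows that
$$\int_0^1\mathbb E\min(R_s,\sigma(s))\frac{ds}s=o(g).\tag{6}$$

All non-stars are extra, so $\min(R_s,\sigma)\ge\sum_F\min(b_F,\sigma_F)$. By (6) and Lemma 4(c),
$$\sum_F\varepsilon_F=o(g).\tag{7}$$

### Step 3: the cycle has few stray edges

Fix $\eta\in(0,1/2)$ and put $Y(s)=\sum_FP_s(F\setminus S_F)$. The expected number of stray edges of $C$ inside $U_s$ is at most $Y(s)$. The function $Y$ is continuous and nondecreasing, with $Y(0)=0$. Keeping each vertex of $U_{2s}$ with probability $1/2$ shows that $Y(2s)\le4Y(s)$ for $s\le 1/2$.

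Let $s_1$ be the largest $s\le s_0$ with $Y(s)\le\eta g$. We claim that
$$\int_{s_1}^{s_0}f\,\frac{ds}s=O(\eta g)+o(g).\tag{8}$$
By (4), it suffices to prove this with $b$ in place of $f$. The range $s>1-\eta$ contributes at most $\sum_F\eta^{|F|+1}w(F)\le\eta\varphi$.

On the rest of $(s_1,s_0]$, Lemma 4(c) and (7) give $\sigma(s)\ge\eta^2g/3$ for large $g$. Distinguishing whether $R_s\ge g/\eta$, we get
$$R_s\le\frac{\eta R_s^2}g+\frac3{\eta^3}\min(R_s,\sigma(s)).\tag{9}$$

Two distinct primary stars of sizes $d,d'$ have distinct centres, so they are both counted by $B_s$ with probability at most $s^2q^{\max(d,d')}$. Hence
$$\mathbb ER_s^2\le b(s)+\Big(\sum_Fsq^{|F|/2}\Big)^2.$$
Since $\int_0^1sq^{(d+d')/2}\,ds\le\frac1{(d+1)(d'+1)}$, this gives $\int_0^1\mathbb ER_s^2\,\frac{ds}s\le\varphi+\varphi^2$. Together with (6) and (9), this proves (8).

If $s_0\le2s_1$, then $C$ has at most $Y(s_0)\le4\eta g$ stray edges in expectation.

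Otherwise, (8) gives some $s_2\in[s_1,2s_1]$ with $f(s_2)=O(\eta g)+o(g)$. By Lemma 3(b), the expected number of edges of $C$ not inside $U_{s_2}$ is $O(\eta g)+o(g)$. The expected number of its stray edges inside $U_{s_2}$ is at most $4\eta g$.

As $\eta$ was arbitrary, $C$ has $o(g)$ stray edges in expectation.

### Step 4: the stars

Apply Section 5 to the family $\mathcal S$ of nonempty sets $S_F$. By (7), $\varphi(\mathcal S)\le(\frac12+o(1))g$.

If $e_F\in S_F$ and $m_F=1$, then the ends of $e_F$ are the two earliest vertices of $S_F$, so $e_F\in H$. By (5) and Step 3, $\mathbb E|C\setminus H|=o(g)$. Therefore
$$\mathbb EN\ge\mathbb E|C|-2\,\mathbb E|C\setminus H|\ge g-o(g),$$
and so $\Gamma=o(g)$. Lemma 5, with $\eta$ arbitrarily small, gives $\varphi_2(\mathcal S)=o(g)$.

Thus non-singleton stars contribute $o(g)$ edges to $H$ in expectation. Moreover, $S_F$ is a singleton only if $F$ is. So $C$ has $o(g)$ non-singleton edges in expectation. Since $\Pr(\mathcal E)\to1$, some outcome gives the required cycle. ∎

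## 7. Proof of Theorem 1

First we show that one surplus colour gains a constant factor, as the rainbow theta does in [3].

**Lemma 7.** There is $\kappa>0$ such that, for all sufficiently large $g$, every family with more colours than vertices and rainbow girth at least $g$ has $\varphi\ge(\frac12+\kappa)g$.

*Proof.* Otherwise there is a sequence of such families with $g\to\infty$ and $\varphi\le(\frac12+o(1))g$. Take a cycle $C$ from Proposition 6. Replace each colour used by $C$ with its single edge on $C$. This raises $\varphi$ by $o(g)$, so there are at most $2\varphi\le g+o(g)$ singletons.

Delete one colour of $C$. There are still at least as many colours as vertices, so Proposition 6 gives a second cycle $C'\ne C$ with $o(g)$ non-singleton edges. The union $C\cup C'$ is rainbow.

Each of the two cycles contains at least $g-o(g)$ of the at most $g+o(g)$ singletons. Hence $C\triangle C'$ has $o(g)$ edges. It is nonempty and all its degrees are even, so it contains a rainbow cycle of length $o(g)$. This is a contradiction. ∎

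Suppose Theorem 1 fails. Then there is a sequence of families with $|\mathcal F|=|V|$, $g=\operatorname{rg}(\mathcal F)\to\infty$ and $\varphi<g/2$. Here $g$ is finite, because choosing one edge of each colour gives $|V|$ edges on $|V|$ vertices. Let $p$ be the number of non-star colours.

**Claim.** $p=o(g)$.

There are fewer than $g$ singletons. By Proposition 6, all but $o(g)$ of them lie on one cycle, where they form $o(g)$ paths. So the number of vertices meeting singletons exceeds the number of singletons by at most $o(g)$.

Call $v$ *avoidable* if every colour is present in $V-v$. Any other vertex meets a singleton or is the centre of a larger star. Since $|\mathcal F|=|V|$, at least $p-o(g)$ vertices are avoidable.

By Lemma 7, deleting an avoidable vertex $v$ raises $\varphi$ by at least $\kappa g$. A colour $F$ of size $d$ contributes
$$\frac{\deg_F(v)}{(d+1)(d+1-\deg_F(v))}$$
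to this increase. Summed over avoidable $v$, this is at most $w(F)$ for a star and at most $1$ for a non-star. Thus $(p-o(g))\kappa g\le g+p$, which proves the claim.

**The final averaging.** For an edge set $F$, define
$$\gamma(F)=\int_0^1P_s(F)\frac{ds}s.$$
We use three properties of $\gamma$.

1. By Lemma 4(a), $\gamma(F)\ge1-w(F)$, with equality for stars.
2. Adding an edge increases $\gamma$ by an amount between $0$ and $1/2$.
3. If $F\neq\emptyset$, then $\sum_v(\gamma(F)-\gamma(F-v))=1$. This follows by integrating $\sum_v(P_s(F)-P_s(F-v))=s\frac d{ds}P_s(F)$ against $ds/s$.

From each colour with $\gamma>3/2$, delete edges until $1<\gamma\le3/2$. Stars are unaffected. For the resulting family, put
$$\Phi(U)=|U|-\sum_F\gamma(F[U]).$$
By property 1, $\Phi(V)$ is at most the original value of $\varphi$, so $\Phi(V)<g/2$. Each of the $p$ original non-stars that is present in $U$ satisfies $1-\gamma(F[U])\ge-\frac12\ge w(F[U])-1$. Hence
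$$\Phi(U)\ge\delta(U)+\varphi(\mathcal F[U])-p.\tag{10}$$

Choose a minimal nonempty $U\subseteq V$ with $\delta(U)=0$ and $\Phi(U)<g/2$. Then $|U|\ge2$, and property 3 gives
$$\sum_{v\in U}\big(\Phi(U)-\Phi(U-v)\big)=\delta(U)=0.\tag{11}$$
Let $c_v$ count the colours present in $U$ but not in $U-v$.

- If $c_v=0$, then $\delta(U-v)=-1$. Lemma 7, the claim and (10) give $\Phi(U-v)\ge(\frac12+\kappa)g-o(g)>\Phi(U)$.
- If $c_v=1$, then $\delta(U-v)=0$. Minimality gives $\Phi(U-v)\ge g/2>\Phi(U)$.
- If $c_v\ge2$, then $\Phi(U)-\Phi(U-v)\le1-c_v/2\le0$. The difference can be zero only if $c_v=2$ and both lost colours are singletons of $\mathcal F[U]$.

No term of (11) is positive, so every term is zero. Hence every vertex of $U$ meets two singletons of $\mathcal F[U]$. These singletons contain a rainbow cycle, so $|U|\ge g$. There are at least $|U|$ of them, and $\delta(U)=0$, so they are all the colours present in $U$. Therefore $\Phi(U)=|U|/2\ge g/2$, a contradiction. ∎
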